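\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\ryo}{\mathsf{h}}
\newcommand{\Comp}{\mathfrak{S}_{\cC}(\cS)}
\newcommand{\Mod}{\operatorname{Mod}\text{-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\moco}{mocolim}

\begin{document}
\title[Metric completions inside Verdier quotients]{Locating metric completions inside Verdier quotients: a short proof}
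\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matou\v sek showed that the completion of a triangulated category with respect to the constant metric of a thick subcategory embeds into the Verdier quotient, and that the two agree under a finiteness hypothesis. We give a short proof which uses only the calculus of fractions and the Yoneda lemma. Both categories are full subcategories of one module category, and the first is contained in the second. As a complement, we give a necessary and sufficient condition for equality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

A thick subcategory $\cC$ of an essentially small triangulated category $\cS$ gives rise to two new triangulated categories. One is the Verdier quotient $\pi:\cS\to\cS/\cC$ \cite{Verdier96}. The other is Neeman's metric completion $\Comp$ \cite{Neeman20,Neeman25}, formed for the metric all of whose balls equal $\cC$.

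The relation between them was first understood in special cases. If the inclusion of $\cC$ has a right adjoint, then a theorem of Cummings and Gratz \cite[Theorem~1.1]{CummingsGratz24} identifies the completion with $\cC^\perp\simeq\cS/\cC$. For bounded derived categories of certain hereditary rings, completions were computed in \cite{Matousek26A} by means of universal localisations. The general comparison is due to Matou\v sek \cite[Theorem~1.2]{Matousek26B}, and it is the result which we reprove.

\begin{theorem}[Theorem~\ref{T:Embedding}, Corollary~\ref{C:Equivalence}]
\label{T:Main}
For every thick subcategory $\cC\subseteq\cS$ there exists a fully faithful triangulated functor $\Phi:\Comp\to\cS/\cC$.

It is an equivalence whenever $\cC$ is countably generated and $\cS$ is linear over a commutative ring $\kk$ with finitely generated $\Hom$-modules.
\end{theorem}

The proof in \cite{Matousek26B}, the only one known to us, first develops a theory of continuous functors, which act on completions by left Kan extension. It then shows that the functor induced by $\pi$ is faithful and, by a separate argument, that it is full. These steps use Neeman's lemmas on lifting morphisms to Cauchy sequences and on factorising them \cite[Lemmas~2.8 and~2.10]{Neeman25}.

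We work in the opposite direction. The restricted Yoneda functor
\[
\ryo:\cS/\cC\longrightarrow\Mod\cS,\qquad X\longmapsto\Hom_{\cS/\cC}\big(\pi(-),X\big),
\]
is fully faithful (Lemma~\ref{L:FullyFaithful}), and the completion is by definition a full subcategory of $\Mod\cS$. So it suffices to see that each \emph{object} of the completion lies in the essential image of $\ryo$, which takes a few lines (Lemma~\ref{L:Colimit}). Morphisms in the completion never have to be analysed. We need neither continuous functors nor Kan extensions, and from the theory of completions we use only the definitions.

The ingredients are not new. Lemma~\ref{L:FullyFaithful} goes back to Gabriel and Zisman \cite{GabrielZisman67}. Both lemmas also follow from the localisation theory for cohomological functors of Benson, Iyengar, and Krause \cite[Lemma~2.4, Proposition~2.10]{BensonIyengarKrause15}, the closest earlier work in method; we prove them directly. Restricted Yoneda functors along \emph{fully faithful} functors underlie Neeman's good extensions \cite{Neeman25} and Krause's partial completions \cite{Krause23}. Our contribution is the observation that restriction along $\pi$ computes $\Comp$, together with its triangles. For essential surjectivity we use the usual cell-attachment tower (cf.\ \cite{Neeman96}), just as \cite{Matousek26B} does.

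The proof of Theorem~\ref{T:Main} occupies Section~\ref{sec:quotients}. Section~\ref{sec:criterion}, which is not needed for it, determines exactly when $\Phi$ is an equivalence (Proposition~\ref{P:Criterion}).

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Notation and conventions}
Throughout, $\cS$ is an essentially small triangulated category with shift $\Sigma$, and $\cC\subseteq\cS$ is a thick subcategory. We call $\cC$ \textit{countably generated} if it is the smallest thick subcategory containing some countable set of objects. This includes the case where a countable set generates $\cC$ as a triangulated subcategory.

We write $\Mod\cS$ for the category of additive functors from $\cS^{\mathrm{op}}$ to abelian groups, and $\yo:\cS\to\Mod\cS$ for the Yoneda embedding. The shift of $F\in\Mod\cS$ is $\Sigma F:=F\circ\Sigma^{-1}$. The adjunction isomorphism $\Hom(-,\Sigma X)\simeq\Hom(\Sigma^{-1}-,X)$ identifies $\yo\Sigma$ with $\Sigma\yo$.

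\subsection{Verdier quotients}
Let $\cW$ be the class of morphisms of $\cS$ with cone in $\cC$. The category $\cS/\cC$ has the same objects as $\cS$. The triangulated functor $\pi$ is the identity on objects and commutes with $\Sigma$. We use three textbook facts \cite[Section~2.1]{Neeman01}.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} A morphism $\pi(f)$ is invertible if and only if $f\in\cW$.
\item\label{V2} Every morphism of $\cS/\cC$ has the form $\pi(f)\pi(s)^{-1}$ with $s\in\cW$.
\item\label{V3} If $\pi(f)=0$, then $fs=0$ for some $s\in\cW$.
\end{enumerate}

\subsection{Completions for constant metrics}
We recall Neeman's definitions \cite{Neeman20,Neeman25} for the constant metric $\{\cC\}_{n\in\N}$ only.

Let $\bE=(E_1\xrightarrow{e_1}E_2\xrightarrow{e_2}\cdots)$ be a sequence in $\cS$, and write $e_{m,n}:E_m\to E_n$ for its composites, with $e_{n,n}$ the identity. The sequence \textit{stabilises from $N$ onwards} if $e_{m,n}\in\cW$ for all $n\geq m\geq N$. By \ref{V1}, it is enough that $e_n\in\cW$ for all $n\geq N$. It is \textit{Cauchy} if this holds for some $N$.

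The \textit{module colimit} of $\bE$ is $\moco\bE:=\varinjlim\yo(E_n)\in\Mod\cS$. Its elements over $A\in\cS$ are the classes $[f]$ of morphisms $f:A\to E_n$, where $n$ may be taken as large as we like. It is a cohomological functor, because directed colimits of abelian groups are exact.

\begin{definition}
\label{D:Completion}
The \textit{completion} $\Comp$ is the full subcategory of $\Mod\cS$ of those functors which vanish on $\cC$ and are isomorphic to the module colimit of a Cauchy sequence.

A candidate triangle in $\Comp$ is \textit{distinguished} if it is isomorphic to $\varinjlim\yo(\Delta_n)$, where $\Delta_1\to\Delta_2\to\cdots$ is a sequence of morphisms of distinguished triangles in $\cS$ whose three component sequences are Cauchy.
\end{definition}

These data make $\Comp$ a triangulated category \cite[Theorem~2.14]{Neeman25}. That theorem gives Theorem~\ref{T:Main} its meaning, but plays no part in the arguments below.

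\section{Verdier quotients via the restricted Yoneda functor}
\label{sec:quotients}

In this section, we embed $\Comp$ into $\cS/\cC$ (Theorem~\ref{T:Embedding}) and then prove the sufficient condition for equality (Corollary~\ref{C:Equivalence}).

Set $\ryo(X):=\Hom_{\cS/\cC}\big(\pi(-),X\big)$ for $X\in\cS/\cC$. We identify $\ryo\Sigma$ with $\Sigma\ryo$ by adjunction, as we did for $\yo$. The rule $f\mapsto\pi(f)$ is a natural transformation $\eta:\yo\to\ryo\pi$. It is compatible with the shifts because $\pi$ commutes with $\Sigma$.

\begin{lemma}
\label{L:FullyFaithful}
The functor $\ryo:\cS/\cC\to\Mod\cS$ is fully faithful.
\end{lemma}

\begin{proof}
A morphism $\ryo(X)\to\ryo(Y)$ is a family of homomorphisms $\Hom_{\cS/\cC}(A,X)\to\Hom_{\cS/\cC}(A,Y)$ commuting with precomposition by every $\pi(f)$. Such a family also commutes with precomposition by $\pi(s)^{-1}$ for $s\in\cW$. By \ref{V2}, it is therefore natural in $A\in\cS/\cC$, and the Yoneda lemma for $\cS/\cC$ applies.
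\end{proof}

\begin{lemma}
\label{L:Colimit}
Let $\bE$ stabilise from $N$ onwards, and suppose that $F:=\moco\bE$ vanishes on $\cC$. Then
\[
\theta:F\longrightarrow\ryo(E_N),\qquad [f]\longmapsto\pi(e_{N,n})^{-1}\pi(f)\quad\text{for } f:A\to E_n,\ n\geq N,
\]
is an isomorphism in $\Mod\cS$.
\end{lemma}

\begin{proof}
The formula is compatible with the maps $e_n$ and natural in $A$, so it defines a morphism. Since $F$ is cohomological and vanishes on $\cC$, the map $F(s)$ is bijective for every $s\in\cW$.

If $\theta[f]=0$, then $\pi(f)=0$, so $fs=0$ for some $s\in\cW$ by \ref{V3}. Thus $F(s)[f]=0$, and hence $[f]=0$.

Given $u:A\to E_N$ in $\cS/\cC$, write $u=\pi(f)\pi(s)^{-1}$ by \ref{V2}, and choose $x\in F(A)$ with $F(s)x=[f]$. Naturality gives $\theta(x)\pi(s)=\theta[f]=\pi(f)$, that is, $\theta(x)=u$.
\end{proof}

\begin{theorem}
\label{T:Embedding}
There is a fully faithful triangulated functor $\Phi:\Comp\to\cS/\cC$ such that $\ryo\Phi$ is isomorphic to the inclusion $\Comp\subseteq\Mod\cS$. If $\moco\bE\in\Comp$ and $\bE$ stabilises from $N$ onwards, then $\Phi(\moco\bE)\simeq\pi(E_N)$.
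\end{theorem}

\begin{proof}
By Lemma~\ref{L:Colimit}, the full subcategory $\Comp$ lies in the essential image of $\ryo$. By Lemma~\ref{L:FullyFaithful}, the inclusion thus lifts along $\ryo$ to a fully faithful functor $\Phi$, with a natural isomorphism $\varepsilon_F:F\to\ryo\Phi(F)$. Its values on objects are as stated. As $\ryo$ is fully faithful and commutes with $\Sigma$, there is a unique natural isomorphism $\Phi\Sigma\simeq\Sigma\Phi$ making $\varepsilon$ compatible with the shifts.

Let $\Delta\simeq\varinjlim\yo(\Delta_n)$ be a distinguished triangle in $\Comp$, and choose $N$ from which all three component sequences stabilise. For $n\geq N$ we have morphisms of candidate triangles
\[
\yo(\Delta_n)\xrightarrow{\ \eta\ }\ryo\pi(\Delta_n)\xleftarrow{\ \simeq\ }\ryo\pi(\Delta_N),
\]
compatible with the transition maps. They induce a morphism $\Delta\to\ryo\pi(\Delta_N)$ whose three components are the isomorphisms $\theta$ of Lemma~\ref{L:Colimit}. Hence $\ryo\Phi(\Delta)\simeq\Delta\simeq\ryo\pi(\Delta_N)$. By Lemma~\ref{L:FullyFaithful}, the triangle $\Phi(\Delta)$ is isomorphic to the distinguished triangle $\pi(\Delta_N)$.
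\end{proof}

\begin{corollary}
\label{C:Equivalence}
Let $\kk$ be a commutative ring. Suppose that $\cS$ is $\kk$-linear with finitely generated $\Hom$-modules and that $\cC$ is countably generated. Then $\Phi$ is a triangulated equivalence.
\end{corollary}

\begin{proof}
Only essential surjectivity remains. List all shifts of countably many generators of $\cC$ as $G_1,G_2,\ldots$, and put $P_n:=G_1\oplus\cdots\oplus G_n$. Given $X\in\cS$, set $E_1:=X$. Having defined $E_n$, choose generators $u_1,\ldots,u_r$ of the $\kk$-module $\Hom_{\cS}(P_n,E_n)$ and a distinguished triangle
\[
P_n^{\oplus r}\xrightarrow{(u_1,\ldots,u_r)}E_n\xrightarrow{\ e_n\ }E_{n+1}\longrightarrow\Sigma P_n^{\oplus r}.
\]
Then $e_n\in\cW$ and $\Hom_{\cS}(P_n,e_n)=0$. So $\Hom_{\cS}(G_i,e_n)=0$ for all $n\geq i$, and $F:=\moco\bE$ vanishes on every $G_i$. Since $F$ is cohomological, the objects $A$ with $F(\Sigma^jA)=0$ for all $j\in\Z$ form a thick subcategory. It contains all $G_i$, and hence $\cC$. Therefore $F\in\Comp$, and $\Phi(F)\simeq\pi(X)$ by Theorem~\ref{T:Embedding}.
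\end{proof}

This completes the proof of Theorem~\ref{T:Main}.

\begin{remark}
We have recovered the functor of \cite{Matousek26B}. That functor is the restriction to $\Comp$ of the left adjoint $L$ of $-\circ\pi:\Mod(\cS/\cC)\to\Mod\cS$, where $\cS/\cC$ is identified with the representable modules. The argument of Lemma~\ref{L:FullyFaithful} shows that $-\circ\pi$ is fully faithful, so the counit of the adjunction is invertible. Hence $L(F)\simeq L\ryo\Phi(F)\simeq\Hom_{\cS/\cC}\big(-,\Phi(F)\big)$, naturally in $F\in\Comp$.
\end{remark}

\section{A criterion for equality}
\label{sec:criterion}

In this final section, we replace the hypothesis of Corollary~\ref{C:Equivalence} by one which is also necessary.

\begin{definition}
Let $\cG\subseteq\cS$ be a class of objects containing $0$. A \textit{countable $\cG$-precover} of $X\in\cS$ is a family $(u_j:G_j\to X)_{j\in\N}$ with $G_j\in\cG$ such that every morphism $G\to X$ with $G\in\cG$ is a finite sum of morphisms each of which factors through some $u_j$.
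\end{definition}

\begin{proposition}
\label{P:Criterion}
The following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item The functor $\Phi:\Comp\to\cS/\cC$ is an equivalence.
\item Every object of $\cS$ has a countable $\cC$-precover.
\item For some class $\cG=\Sigma\cG$ which contains $0$ and generates $\cC$ as a thick subcategory, every object of $\cS$ has a countable $\cG$-precover.
\end{enumerate}
\end{proposition}

\begin{proof}
``(i)$\Rightarrow$(ii)'' Let $X\in\cS$. By Theorem~\ref{T:Embedding}, there is an isomorphism $v:X\to E_N$ in $\cS/\cC$, where $\bE$ stabilises from $N$ onwards and $F:=\moco\bE$ vanishes on $\cC$. By Lemma~\ref{L:Colimit}, we have $v=\theta[f]$ for some $f:X\to E_n$ with $n\geq N$. By \ref{V1}, the morphisms $e_{n,m}f$ with $m\geq n$ lie in $\cW$, so there are distinguished triangles
\[
C_m\xrightarrow{\ u_m\ }X\xrightarrow{\ e_{n,m}f\ }E_m\longrightarrow\Sigma C_m
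\]
with $C_m\in\cC$. For any $u:C\to X$ with $C\in\cC$, the class $[fu]\in F(C)$ is zero. Thus $e_{n,m}fu=0$ for some $m$, and $u$ factors through $u_m$.

``(ii)$\Rightarrow$(iii)'' Take $\cG=\cC$.

``(iii)$\Rightarrow$(i)'' Given $X\in\cS$, set $E_1:=X$. Having defined $E_n$, choose a countable $\cG$-precover $(u_{n,j}:G_{n,j}\to E_n)_{j\in\N}$ and a distinguished triangle
\[
\bigoplus_{i,j\leq n}G_{i,j}\xrightarrow{(e_{i,n}u_{i,j})}E_n\xrightarrow{\ e_n\ }E_{n+1}\longrightarrow\bigoplus_{i,j\leq n}\Sigma G_{i,j}.
\]
Then every $e_n$ lies in $\cW$, and every class $[u_{i,j}]$ is zero in $F:=\moco\bE$. By the precover property, $F$ vanishes on $\cG$. As in Corollary~\ref{C:Equivalence}, it then vanishes on $\cC$, and $\Phi(F)\simeq\pi(X)$.
\end{proof}

\begin{corollary}
Corollary~\ref{C:Equivalence} remains true if the $\Hom$-modules of $\cS$ are only countably generated over $\kk$.
\end{corollary}

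\begin{proof}
Let $\cG$ consist of $0$ and all shifts of countably many generators of $\cC$. For $X\in\cS$, choose a countable generating set of $\Hom_{\cS}(G,X)$ for each $G\in\cG$. Their union is a countable $\cG$-precover of $X$.
\end{proof}

\end{document}
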